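\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SBM}{\mathrm{SBM}}
\newcommand{\tem}{\mathrm{tem}}
\renewcommand{\rho}{\varrho}

\begin{document}

\begin{center}
{\Large\bf A short proof of the moment duality for the\\[1mm]
infinite rate symbiotic branching model}\\[5mm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}\noindent
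In the symbiotic branching model two types migrate in space, and each
branches at a rate proportional to the local density of the other. Its
moments can be expressed through a system of colored particles. Hammer,
Ortgiese and V\"ollering showed, by a spectral analysis of the color
dynamics, that this duality persists at infinite branching rate for all
integer moments below the critical curve. We give a short proof of their
theorem, on the lattice and on the line. Conjugation by one explicit
positive function turns the color dynamics into a finite voter-type Markov
chain, and the infinite rate limit is absorption of this chain. As an
application, we shorten the construction of the infinite rate model for
perfectly negatively correlated noises.
\end{abstract}

\section{Introduction}

The symbiotic branching model $\SBM(\rho,\gamma)_{\bu_0}$ of Etheridge and
Fleischmann \cite{EF04} is a pair $\bu_t=(u_t^{(1)},u_t^{(2)})$ of
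nonnegative population densities on $\cS=\R$ which solves
\begin{equation}\label{eq:spde}
\frac{\partial}{\partial t}u_t^{(a)}(x)=\frac{\Delta}{2}u_t^{(a)}(x)
+\sqrt{\gamma\,u_t^{(1)}(x)u_t^{(2)}(x)}\;\dot W_t^{(a)}(x),\qquad a=1,2.
\end{equation}
The parameter $\gamma>0$ is the branching rate, and the two white noises
have correlation $\rho\in[-1,1]$. On $\cS=\Z^d$ one uses the generator of
simple random walk and an independent pair of $\rho$-correlated Brownian
motions at each site. Special cases are mutually catalytic branching
\cite{DP98}, where $\rho=0$, and the stepping stone model studied in
\cite{T95}, where $\rho=-1$ and the densities add up to one.

On the line, a diffusive rescaling of \eqref{eq:spde} increases $\gamma$, so
large scales are described by the limit $\gamma\to\infty$. This limit,
$\SBM(\rho,\infty)$, was constructed on the lattice in
\cite{KM12,DM12,HO15}, and on the line for $\rho\in(-1,0)$ in \cite{BHO16}.

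We recall the moment duality for finite $\gamma$. Let
$X=(X^1,\dots,X^n)$ be independent simple random walks resp.\ Brownian
motions started from $\bx\in\cS^n$, with pairwise collision local times
$L^{i,j}$. The particles carry a \emph{coloring} $\chi_t\in\{1,2\}^n$, with
$\chi_0=c$. While $i$ and $j$ have the same color, each of the two switches
color at rate $\frac\gamma2\,dL^{i,j}_t$. Let $L^=_t$ and $L_t^{\ne}$ be the
total local time that pairs have collected while their colors were equal
resp.\ different, and put $\bu^{(c)}(\bx):=\prod_{i=1}^n u^{(c_i)}(x_i)$.
By \cite[Props.\ 9, 12]{EF04},
\begin{equation}\label{eq:EF}
\E_{\bu_0}\big[\bu_t^{(c)}(\bx)\big]
=\E_{\bx,c}\Big[\bu_0^{(\chi_t)}(X_t)\,e^{\gamma(L_t^=+\rho L_t^{\ne})}\Big].
\end{equation}

Hammer, Ortgiese and V\"ollering \cite{HOV18} extended \eqref{eq:EF} to
$\gamma=\infty$ whenever $\rho+\cos(\pi/n)<0$, that is, below the critical
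curve of \cite{BDE11}; see also the survey \cite{BO20}. We know of no other
proof. They condition on $X$, which leaves a linear equation for a measure
on colorings, and split time at the collisions. The main work is then to
find the long-time limit of certain matrix semigroups. They reduce to a
tridiagonal matrix, locate its spectrum, transfer the result back by
Perron--Frobenius theory, and treat several clusters of particles by
Kronecker sums. A separate argument gives bounds uniform in $\gamma$.

In this note we keep the conditioning and the splitting of time, and replace
all of the matrix analysis by Lemma~\ref{le:doob}. With
$\lambda=\arccos(-\rho)>0$, consider the function
$\sin(\lambda k)+\sin(\lambda(n-k))$ of the number $k$ of particles of
color~$1$. It is positive below the critical curve, and a one-line
computation shows that it is harmonic for the interaction of \emph{each
single pair}. One Doob transform therefore makes all the matrices stochastic
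at once. The uniform bound, the convergence and the formula for the limit
can then be read off from a finite absorbing Markov chain.

The two sine functions already appear in \cite{HOV18}. There they are found
as null vectors for a single cluster, and are afterwards shown to be
invariant for all partitions and used as majorants (Lemmas 4.8--4.10 of that
paper). Our contribution is to start from the pairwise identity and the
resulting Markov chain, so that no spectral information is needed. No result
of \cite{HOV18} is used below.

\section{Main results}\label{sec:results}

Throughout, $\cS\in\{\Z^d,\R\}$, the initial densities $\bu_0$ are
nonnegative and bounded, and $d\bx$ is counting resp.\ Lebesgue measure. We
write $\bu^{[\gamma]}$ for the finite rate model and $(S_t)$ for the heat
semigroup. A \emph{test function} is nonnegative, compactly supported and,
on $\R$, smooth. The space $\cM_\tem$ consists of the measures on $\cS$ that
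integrate $e^{-\alpha|x|}$ for all $\alpha>0$, with convergence tested
against continuous exponentially decaying functions. Apart from
\eqref{eq:EF}, we use the following two facts about the model.

\begin{itemize}
\item[(A)] \emph{The finite rate model} \cite{EF04}. For $\rho<1$, the
solution is unique in law and is a continuous Markov process in
$\cM_\tem^2$. It satisfies \eqref{eq:spde} in mild form. In particular, for
$t>0$ and a test function $\phi$, the processes
$(U_r,V_r):=\langle\bu^{[\gamma]}_r,S_{t-r}\phi\rangle$, $0\le r\le t$, are
continuous martingales with $[U]=[V]$ and $[U,V]=\rho[U]$.
\item[(B)] \emph{The infinite rate model} (\cite[Thm.\ 1.10]{BHO16},
\cite[Thm.\ 2.2]{HO15}). For $\rho\in(-1,0)$, the processes $\bu^{[\gamma]}$
converge in law as $\gamma\to\infty$ to a c\`adl\`ag $\cM_\tem^2$-valued
process $\bu$, called $\SBM(\rho,\infty)_{\bu_0}$. The topology on paths is
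that of Meyer and Zheng, which is convergence in Lebesgue measure on bounded
time intervals \cite{MZ84,K91}.
\end{itemize}

\subsection{Moment duality for $\SBM(\rho,\infty)$}

The three theorems of this subsection are Theorems 2.1, 2.3 and 2.5 of
\cite{HOV18}. The last one is the main result.

We identify measures on $\{1,2\}^n$ with nonnegative functions. Let
$\widehat b^i$ be the coloring $b$ with its $i$-th entry switched, and for
$i<j$ define the matrix $A^{i,j}$ by
\[
A^{i,j}f(b):=\ind_{b_i\ne b_j}\Big(\rho f(b)+\tfrac12f(\widehat b^i)
+\tfrac12f(\widehat b^j)\Big).
\]
Given $X$ and a measure $M_0$, let $M^{[\gamma]}=M^{[\gamma]}(X,M_0)$ be the
unique solution of the linear equation
\begin{equation}\label{eq:M}
dM_t^{[\gamma]}=\gamma\sum_{i<j}A^{i,j}M_t^{[\gamma]}\,dL_t^{i,j},
\qquad M_0^{[\gamma]}=M_0.
\end{equation}

\begin{thm}\label{thm:finite}
For $\rho\in[-1,1]$, $\gamma\in(0,\infty)$, $\bx\in\cS^n$ and
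$c\in\{1,2\}^n$,
\[
\E_{\bu_0}\big[(\bu_t^{[\gamma]})^{(c)}(\bx)\big]
=\E_\bx\Big[\sum_b M_t^{[\gamma]}(X,\delta_c)(b)\,\bu_0^{(b)}(X_t)\Big].
\]
\end{thm}

To describe the limit of $M^{[\gamma]}$, put
\[
\lambda:=\arccos(-\rho),\qquad
s(k):=\begin{cases}\sin(\lambda k)&\text{if }\rho>-1,\\
k&\text{if }\rho=-1.\end{cases}
\]
The condition $\rho+\cos(\pi/n)<0$ is equivalent to $n\lambda<\pi$. Under it,
$s(0)=0$ and $s(1),\dots,s(n)>0$. Writing $\#_ab$ for the number of entries
of $b$ equal to $a$, we then have
\[
h(b):=s(\#_1b)+s(\#_2b)>0\qquad\text{for all }b\in\{1,2\}^n.
\]
For a partition $\Pi$ of $[n]:=\{1,\dots,n\}$, let $\mathcal A_\Pi$ be the
set of colorings $a$ which take a constant value $a_B$ on each block
$B\in\Pi$, and define
\begin{equation}\label{eq:K}
K^\Pi f(b):=\sum_{a\in\mathcal A_\Pi}f(a)\prod_{B\in\Pi}
\frac{s\big(\#_{a_B}(b|_B)\big)}{s(|B|)}.
\end{equation}
Let $\Pi(\bx)$ be the partition in which $i$ and $j$ share a block iff
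$x_i=x_j$. Set $\tau_0:=0$ and $\Pi_k:=\Pi(X_{\tau_k})$, where $\tau_{k+1}$
is the first time $t>\tau_k$ at which
\begin{itemize}
\item $\Pi(X_t)\ne\Pi_k$, if $\cS=\Z^d$;
\item two particles from different blocks of $\Pi_k$ meet, if $\cS=\R$.
\end{itemize}
If there is no such time, then $\tau_{k+1}=\infty$ and the sequence stops.

\begin{thm}\label{thm:M}
Let $\rho+\cos(\pi/n)<0$. If $\cS=\R$, let the coordinates of $\bx$ be
distinct. Then $\p_\bx$-almost surely the times $\tau_k$ have no finite
accumulation point, and $M^{[\gamma]}_t\to M_t^{[\infty]}$ as
$\gamma\to\infty$ for all $t\ge0$, where $M_0^{[\infty]}:=M_0$ and
\[
M_t^{[\infty]}:=K^{\Pi_k}\cdots K^{\Pi_1}K^{\Pi_0}M_0,
\qquad \tau_k<t\le\tau_{k+1}.
\]
In particular, $M^{[\infty]}$ is left-continuous with right limits.
Moreover, with $C_0:=\max_bM_0(b)/h(b)$,
\begin{equation}\label{eq:bound}
0\le M_t^{[\gamma]}\le C_0\,h\qquad
\text{for all }t\ge0,\ \gamma\in(0,\infty].
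\end{equation}
\end{thm}

\begin{thm}\label{thm:main}
Let $\rho\in(-1,0)$ and let $\bu$ be $\SBM(\rho,\infty)_{\bu_0}$. If
$\rho+\cos(\pi/n)<0$, then for all $t>0$, $c\in\{1,2\}^n$ and
$0\le\phi\in L^1(\cS^n)$,
\begin{equation}\label{eq:main}
\E_{\bu_0}\Big[\int\phi(\bx)\,\bu_t^{(c)}(d\bx)\Big]
=\int\phi(\bx)\,\E_\bx\Big[\sum_bM_t^{[\infty]}(X,\delta_c)(b)\,
\bu_0^{(b)}(X_t)\Big]d\bx<\infty,
\end{equation}
where $\bu_t^{(c)}(d\bx):=\bigotimes_{i=1}^nu_t^{(c_i)}(dx_i)$.
\end{thm}

\subsection{The case $\rho=-1$}

Fact (B) does not cover $\rho=-1$. Here the duality serves to construct the
limit, as in \cite[Thm.\ 2.8]{HOV18}. Let $\cM_b\subset\cM_\tem$ be the
subspace of measures with a bounded density.

\begin{thm}\label{thm:minus1}
Let $\rho=-1$.
\begin{itemize}
\item[a)] Exactly one Markov transition semigroup on $\cM_b^2$ satisfies
\eqref{eq:main} for all $n\in\N$ and all $\bu_0\in\cM_b^2$. As
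$\gamma\to\infty$, the finite-dimensional distributions of $\bu^{[\gamma]}$
converge to those of the associated Markov process $\bu$.
\item[b)] For each $t>0$, the measures $u_t^{(1)}$ and $u_t^{(2)}$ are
almost surely mutually singular.
\item[c)] If $\cS=\R$, then $\bu$ has a continuous version, which is strong
Markov for the usual augmentation of its filtration, and
$\bu^{[\gamma]}\to\bu$ in law in $\cC_{[0,\infty)}(\cM_b^2)$. If $\cS=\Z^d$,
then $\bu$ has a version which is c\`adl\`ag and strong Markov on
$(0,\infty)$, and on $[0,\infty)$ if $u_0^{(1)}u_0^{(2)}\equiv0$.
\end{itemize}
\end{thm}

\begin{rem}
a) The arXiv version of \cite[Thm.\ 2.8]{HOV18} asserts continuous paths and
convergence in $\cC_{[0,\infty)}$ on the lattice as well. This cannot hold.
For $\bu_0=(\ind_{\{0\}},1-\ind_{\{0\}})$ the densities always add up to one,
so by part b) the process $u^{(1)}_t(0)$ is $\{0,1\}$-valued at rational
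times. If it were continuous it would stay at $1$, whereas its mean is
$S_t\ind_{\{0\}}(0)<1$.

b) As a further application of the duality, \cite{HOV18} describes the
interfaces of $\SBM(-1,\infty)$ on $\R$ by annihilating Brownian motions
with drift. We do not reprove that description.
\end{rem}

We prove Theorem~\ref{thm:finite} in Section~\ref{sec:finite} and Theorems
\ref{thm:M} and \ref{thm:main} in Section~\ref{sec:infinite}.
Section~\ref{sec:minus1} treats $\rho=-1$ and is not needed for the main
result.

\section{The moment duality given the particle paths}\label{sec:finite}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
This is the forward Feynman--Kac equation. Given $X$, the process $\chi$ is a
finite Markov chain. The weight
$\mathcal E_t:=e^{\gamma(L^=_t+\rho L^{\ne}_t)}$ is continuous, of finite
variation and, given $X$, bounded on bounded time intervals. Apply the
product rule to $\mathcal E_t\ind_{\chi_t=b}$ and compensate the jumps. For
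$m_t(b):=\E_{\bx,c}[\mathcal E_t\ind_{\chi_t=b}\mid X]$ this gives
\begin{align*}
dm_t(b)=\gamma\sum_{i<j}\Big[&(\ind_{b_i=b_j}+\rho\ind_{b_i\ne b_j})\,m_t(b)
-\ind_{b_i=b_j}\,m_t(b)\\
&+\tfrac12\ind_{b_i\ne b_j}\big(m_t(\widehat b^i)+m_t(\widehat b^j)\big)
\Big]\,dL_t^{i,j}.
\end{align*}
The three terms come from the weight, the jumps out of $b$ and the jumps into
$b$. The contributions with $b_i=b_j$ cancel, so $m$ solves \eqref{eq:M}
with $m_0=\delta_c$. The claim is now \eqref{eq:EF}, conditioned on $X$.
\end{proof}

\section{The moment duality for $\gamma=\infty$}\label{sec:infinite}

In this section we assume $n\lambda<\pi$.

\subsection{A Doob transform of the color dynamics}

For a partition $\Pi$ of $[n]$, let $A^\Pi$ be the sum of $A^{i,j}$ over all
pairs $i<j$ that share a block.

\begin{lemma}\label{le:doob}
For $r\ge0$, the matrix $e^{rA^\Pi}$ has nonnegative entries and fixes $h$.
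As $r\to\infty$, it converges to $K^\Pi$.
\end{lemma}

\begin{proof}
Since $\cos\lambda=-\rho$, we have
$\rho s(k)+\frac12s(k-1)+\frac12s(k+1)=0$. Let $i,j\in B\subseteq[n]$. If
$b_i\ne b_j$, then one of the switches at $i$ and $j$ raises $\#_a(b|_B)$ by
one and the other lowers it by one. Hence
\begin{equation}\label{eq:null}
A^{i,j}\text{ annihilates every function of the form }
b\mapsto s\big(\#_a(b|_B)\big)\,g(b|_{[n]\setminus B}).
\end{equation}

With $B=[n]$, this gives $A^\Pi h=0$. Thus the matrix
$Q(b,b'):=A^\Pi(b,b')h(b')/h(b)$ has zero row sums and nonnegative
off-diagonal entries. It generates a Markov chain $\xi$ on $\{1,2\}^n$, and
\begin{equation}\label{eq:doob}
e^{rA^\Pi}f(b)=h(b)\,\E_b\big[(f/h)(\xi_r)\big].
\end{equation}
This proves the first assertion.

The chain $\xi$ is of voter type: if $i$ and $j$ share a block and have
different colors, then $i$ adopts the color of $j$ at rate
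$h(\widehat b^i)/(2h(b))>0$. The states in $\mathcal A_\Pi$ are absorbing.
From any state the chain can reach $\mathcal A_\Pi$, since all particles may
adopt the color of the first particle of their block. As the state space is
finite, $\p_b(\xi_r\notin\mathcal A_\Pi)\to0$.

Applying \eqref{eq:null} to the blocks of $\Pi$ gives $A^\Pi K^\Pi f=0$, so
\[
e^{rA^\Pi}f-K^\Pi f=e^{rA^\Pi}(f-K^\Pi f).
\]
Since $s(0)=0$, the function $f-K^\Pi f$ vanishes on $\mathcal A_\Pi$. By
\eqref{eq:doob}, the right hand side tends to zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:M}}

We first check that, almost surely, the $\tau_k$ are strictly increasing
without finite accumulation point, and that
\begin{equation}\label{eq:clock}
\sum_{i<j}A^{i,j}\,dL^{i,j}_t=A^{\Pi_k}\,d\ell_k(t)
\qquad\text{for }\tau_k\le t\le\tau_{k+1},
\end{equation}
where $\ell_k$ is continuous and nondecreasing, $\ell_k(\tau_k)=0$ and
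$\ell_k(t)>0$ for $t>\tau_k$. On $\Z^d$ this is clear, with
$\ell_k(t)=t-\tau_k$.

On $\R$, two different pairs never meet at the same time. Indeed, their two
differences form an invertible linear image of a planar Brownian motion
started away from the origin. So for $k\ge1$ the partition $\Pi_k$ consists
of one pair $\{i,j\}$ and singletons, and consecutive pairs are different.
By continuity, $\tau_{k+1}>\tau_k$. If the $\tau_k$ had a finite limit, two
different pairs would occur infinitely often, and both would meet at the
limiting time, which is impossible. Finally, \eqref{eq:clock} holds with
$\ell_k(t)=L^{i,j}_t-L^{i,j}_{\tau_k}$. This is positive for all $t>\tau_k$
by the strong Markov property, because Brownian local time at the starting
point is immediately positive. For $k=0$ we have $A^{\Pi_0}=0$ and take
$\ell_0(t)=t$.

By \eqref{eq:clock}, the solution of \eqref{eq:M} for
$\tau_k<t\le\tau_{k+1}$ is the finite product
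\[
M_t^{[\gamma]}=e^{\gamma\ell_k(t)A^{\Pi_k}}\,
e^{\gamma\ell_{k-1}(\tau_k)A^{\Pi_{k-1}}}\cdots\,
e^{\gamma\ell_0(\tau_1)A^{\Pi_0}}M_0 .
\]
By Lemma~\ref{le:doob}, each factor preserves the inequalities
$0\le f\le C_0h$, and as $\gamma\to\infty$ the factors converge to
$K^{\Pi_k},\dots,K^{\Pi_0}$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

To pass to the limit on the left hand side of the duality we need slightly
more than $n$ moments. The following bound is known, see
\cite[Cor.\ 3.8]{HO15}, which builds on \cite{BDE11,DM11}. We give a direct
proof by the classical harmonic majorant for a wedge, cf.\ \cite{B77}.

\begin{lemma}\label{le:wedge}
Let $p\ge1$ with $p\lambda<\pi$, let $\phi$ be a test function and let $U,V$
be as in {\rm(A)}. Then $\E_{\bu_0}[(U_t+V_t)^p]$ is bounded uniformly in
$\gamma$ and $t$.
\end{lemma}

\begin{proof}
The martingale $Z:=1+e^{\mathrm i\lambda/2}U+e^{-\mathrm i\lambda/2}V$
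satisfies $[Z,Z]=(2\cos\lambda+2\rho)[U]=0$, as well as
$|\arg Z|\le\lambda/2$ and $\operatorname{Re}Z=1+\cos(\lambda/2)(U+V)\ge1$.
By It\^o's formula, $\operatorname{Re}(Z^p)$ is a local martingale. It
dominates $\cos(p\lambda/2)|Z|^p>0$, so it is a supermartingale, and
\[
\cos(p\lambda/2)\,\E_{\bu_0}\big[|Z_t|^p\big]\le|Z_0|^p
\le\big(1+\|u_0^{(1)}+u_0^{(2)}\|_\infty\|\phi\|_1\big)^p .
\]
Since $|Z_t|\ge\cos(\lambda/2)(U_t+V_t)$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $\phi=\phi_1\otimes\cdots\otimes\phi_n$ be a product of test
functions. Then $F(\bu):=\prod_i\langle u^{(c_i)},\phi_i\rangle$ is
continuous on $\cM_\tem^2$. For $\gamma\in(0,\infty]$ put
\begin{equation}\label{eq:R}
R_t^{[\gamma]}:=\int\phi(\bx)\,\E_\bx\Big[\sum_b
M_t^{[\gamma]}(X,\delta_c)(b)\,\bu_0^{(b)}(X_t)\Big]d\bx .
\end{equation}
Theorem~\ref{thm:M} applies to almost every $\bx$. Hence $R^{[\gamma]}_t$ is
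bounded in $(\gamma,t)$, and by Theorem~\ref{thm:finite} and dominated
convergence,
$\E_{\bu_0}[F(\bu_t^{[\gamma]})]=R_t^{[\gamma]}\to R_t^{[\infty]}$.

The function $R^{[\infty]}$ is right-continuous at each $t>0$. Indeed,
almost surely $t$ is none of the $\tau_k$, so $M_r^{[\infty]}=M_t^{[\infty]}$
for $r$ near $t$. Also $\bu_0^{(b)}(X_r)\to\bu_0^{(b)}(X_t)$ in
$L^1(\p_\bx)$ as $r\downarrow t$. On $\Z^d$ this is clear. On $\R$ it holds
because $X_t$ has a Gaussian density, $X_r-X_t$ is independent of $X_t$, and
translation is continuous in $L^1_{\mathrm{loc}}$.

Choose $q>1$ with $nq\lambda<\pi$. By Lemma~\ref{le:wedge} and H\"older's
inequality, $\E_{\bu_0}[F(\bu_r^{[\gamma]})^q]\le C$ for all finite $\gamma$
and all $r>0$. Hence, for every $N>0$,
\[
\big|R_r^{[\gamma]}-\E_{\bu_0}[F(\bu_r^{[\gamma]})\wedge N]\big|
\le CN^{1-q}.
\]
Average over $r\in[t,t+\eps]$ and let $\gamma\to\infty$. The functional
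$\omega\mapsto\int_t^{t+\eps}(F(\omega_r)\wedge N)\,dr$ is bounded and
continuous under convergence in measure, so (B) gives
\[
\Big|\frac1\eps\int_t^{t+\eps}
\Big(R_r^{[\infty]}-\E_{\bu_0}[F(\bu_r)\wedge N]\Big)dr\Big|\le CN^{1-q}.
\]
Let $\eps\downarrow0$, using the right-continuity of $R^{[\infty]}$ and of
$\bu$, and then $N\uparrow\infty$, using monotone convergence. We obtain
$\E_{\bu_0}[F(\bu_t)]=R_t^{[\infty]}$.

Both sides of \eqref{eq:main} are integrals of $\phi$ against a measure on
$\cS^n$, and by \eqref{eq:bound} the measure on the right has a bounded
density. The two measures agree on products of test functions, so they are
equal. This proves \eqref{eq:main} for all $0\le\phi\in L^1(\cS^n)$.
\end{proof}

\begin{rem}
The two lemmas have the same threshold because they use the same harmonic
function. The value $h(b)$ is a constant multiple of
$\cos(\lambda(\#_1b-n/2))$, which is the coefficient of $\bu^{(b)}(\bx)$ in
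\[
\operatorname{Re}\prod_{j=1}^n\big(e^{\mathrm i\lambda/2}u^{(1)}(x_j)
+e^{-\mathrm i\lambda/2}u^{(2)}(x_j)\big).
\]
So $h$ is the counterpart, in the dual, of $\operatorname{Re}(z^n)$ on the
wedge of angle $\lambda$.
\end{rem}

\section{The construction of $\SBM(-1,\infty)$}\label{sec:minus1}

We now prove Theorem~\ref{thm:minus1}. As in \cite[Sec.\ 5.1]{HOV18}, we show
that the semigroups converge on a compact state space. Their continuity is
immediate in the weak-$*$ topology, and no tightness result is needed. Since
$\lambda=0$, Theorem~\ref{thm:M} applies for every $n$.

Fix $\kappa>0$, and let $E$ be the set of $\bu\in\cM_b^2$ with
$u^{(1)}+u^{(2)}\le\kappa$. On $E$ the topology of $\cM_\tem^2$ is the
weak-$*$ topology of $L^\infty(\cS)^2$, so $E$ is compact and metrizable.
In (A) we have $[U+V]=0$, so the sum of the densities solves the heat
equation and $\bu^{[\gamma]}$ does not leave $E$. Let $(P_t^{[\gamma]})$ be
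its semigroup.

For $\phi\in L^1(\cS^n)$ put
$f_{\phi,c}(\bu):=\int\phi(\bx)\bu^{(c)}(\bx)\,d\bx$. This function is
continuous on $E$ if $\phi$ is a product. Since
$|f_{\phi,c}|\le\kappa^n\|\phi\|_1$, it is continuous for every $\phi$. By
the Stone--Weierstrass theorem, these functions and the constants span a
dense subspace of $\cC(E)$.

\begin{proof}[Proof of Theorem~\ref{thm:minus1}]
a) For $\phi\in L^1(\cS^n)$, regard $R_t^{[\gamma]}$ from \eqref{eq:R} as a
function of $\bu_0\in E$. For finite $\gamma$ it equals
$P_t^{[\gamma]}f_{\phi,c}$. For $\gamma\in(0,\infty]$ and $t>0$, the finite
signed measure
$\int\phi(\bx)\,\E_\bx[M_t^{[\gamma]}(b);X_t\in\cdot\,]\,d\bx$ has a density
$\phi_b\in L^1(\cS^n)$, because $X_t$ has a density. Thus
$R_t^{[\gamma]}=\sum_bf_{\phi_b,b}\in\cC(E)$. By Theorem~\ref{thm:M},
\[
\big\|R_t^{[\gamma]}-R_t^{[\infty]}\big\|_\infty
\le\kappa^n\int|\phi(\bx)|\sum_b
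\E_\bx\big|M_t^{[\gamma]}(b)-M_t^{[\infty]}(b)\big|\,d\bx\longrightarrow0 .
\]
The $P_t^{[\gamma]}$ are contractions. So for every $f\in\cC(E)$ the functions
$P_t^{[\gamma]}f$ are continuous and converge uniformly to a limit $P_tf$.
Consequently $(P_t)$ is a Markov semigroup and the finite-dimensional
distributions converge. In particular, the limit does not depend on the
choice of $\kappa$. The identity $P_tf_{\phi,c}=R_t^{[\infty]}$ is
\eqref{eq:main}. It prescribes all joint moments of the integrals of
$u_t^{(1)},u_t^{(2)}$ against test functions. These are moments of bounded
random variables, so they determine the law of $\bu_t$. This gives
uniqueness.

b) Take $n=2$ and $c=(1,2)$, and let $T\ge0$ be the first meeting time of the
two particles. By \eqref{eq:K}, $K^{\{\{1,2\}\}}\delta_c=0$, so
$M_t^{[\infty]}=\ind_{t\le T}\,\delta_c$. By \eqref{eq:main}, the measure
$\E_{\bu_0}[u_t^{(1)}\otimes u_t^{(2)}]$ therefore has a density of at most
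$\kappa^2\,\p_{x,y}(T\ge t)$. On $\Z^d$, this vanishes for $x=y$. On $\R$,
\[
\E_{\bu_0}\big[\eps^{-2}u_t^{(1)}([x,x+\eps])\,u_t^{(2)}([x,x+\eps])\big]
\le\kappa^2\,\p_{0,\eps}(T\ge t)\longrightarrow0
\qquad\text{as }\eps\downarrow0.
\]
Integrate over $x$ in a bounded interval. Lebesgue's differentiation theorem
and Fatou's lemma show that, almost surely, $u_t^{(1)}u_t^{(2)}=0$ almost
everywhere.

c) Let $\cS=\R$ and $\gamma\in(0,\infty]$. Since $M_t^{[\gamma]}=\delta_c$
for $t\le\tau_1$, the bound \eqref{eq:bound} gives
\[
\big\|R_t^{[\gamma]}-f_{\phi,c}\big\|_\infty
\le\kappa^n\|S_t^{\otimes n}\phi-\phi\|_1
+C\int|\phi(\bx)|\,\p_\bx(\tau_1<t)\,d\bx\longrightarrow0
\]
as $t\downarrow0$. So $(P_t^{[\gamma]})$ and $(P_t)$ are Feller semigroups.
If Feller semigroups converge strongly to a Feller semigroup and the initial
laws converge, then the c\`adl\`ag processes converge in law in the Skorokhod
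topology \cite[Thm.\ 4.2.5]{EK86}. The continuous paths form a closed set in
this topology, so the limit is continuous. As a Feller process, it is strong
Markov for the usual augmentation.

Let $\cS=\Z^d$. The set $E_0:=\{\bu\in E:u^{(1)}u^{(2)}\equiv0\}$ is closed,
and by b) it carries $P_t(\bu_0,\cdot)$ for all $t>0$ and $\bu_0\in E$. It
thus suffices to show that $(P_t)$ is strongly continuous on $\cC(E_0)$. For
$\phi=\ind_{\{\bx\}}$ we have, as $t\downarrow0$ and uniformly in
$\bu_0\in E_0$,
\[
R_t^{[\infty]}\longrightarrow
\sum_bK^{\Pi(\bx)}\delta_c(b)\,\bu_0^{(b)}(\bx)=\bu_0^{(c)}(\bx).
\]
The convergence holds because the probability that $X$ jumps before time $t$
tends to zero. The equality holds because $\bu_0^{(b)}(\bx)=0$ unless
$b\in\mathcal A_{\Pi(\bx)}$, and there $K^{\Pi(\bx)}\delta_c=\delta_c$. These
functions $f_{\phi,c}$ and the constants span a dense subspace of
$\cC(E_0)$, which completes the proof.
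\end{proof}

\begin{thebibliography}{HOV18}

\bibitem[BDE11]{BDE11} J.~Blath, L.~D\"oring and A.~Etheridge. On the moments
and the interface of the symbiotic branching model. \emph{Ann. Probab.} 39
(2011), 252--290.

\bibitem[BHO16]{BHO16} J.~Blath, M.~Hammer and M.~Ortgiese. The scaling limit
of the interface of the continuous-space symbiotic branching model.
\emph{Ann. Probab.} 44 (2016), 807--866.

\bibitem[BO20]{BO20} J.~Blath and M.~Ortgiese. The symbiotic branching model:
duality and interfaces. arXiv:2002.02825.

\bibitem[Bur77]{B77} D.~L. Burkholder. Exit times of Brownian motion,
harmonic majorization, and Hardy spaces. \emph{Adv. Math.} 26 (1977),
182--205.

\bibitem[DM11]{DM11} L.~D\"oring and L.~Mytnik. Longtime behavior for
mutually catalytic branching with negative correlations. arXiv:1109.6105.

\bibitem[DM12]{DM12} L.~D\"oring and L.~Mytnik. Mutually catalytic branching
processes and voter processes with strength of opinion. \emph{ALEA Lat. Am.
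J. Probab. Math. Stat.} 9 (2012), 1--51.

\bibitem[DP98]{DP98} D.~A. Dawson and E.~A. Perkins. Long-time behavior and
coexistence in a mutually catalytic branching model. \emph{Ann. Probab.} 26
(1998), 1088--1138.

\bibitem[EF04]{EF04} A.~M. Etheridge and K.~Fleischmann. Compact interface
property for symbiotic branching. \emph{Stochastic Process. Appl.} 114
(2004), 127--160.

\bibitem[EK86]{EK86} S.~N. Ethier and T.~G. Kurtz. \emph{Markov Processes:
Characterization and Convergence}. Wiley, 1986.

\bibitem[HO15]{HO15} M.~Hammer and M.~Ortgiese. The infinite rate symbiotic
branching model: from discrete to continuous space. arXiv:1508.07826.

\bibitem[HOV18]{HOV18} M.~Hammer, M.~Ortgiese and F.~V\"ollering. A new look
at duality for the symbiotic branching model. \emph{Ann. Probab.} 46 (2018),
2800--2862. Results are numbered as in arXiv:1509.00354.

\bibitem[KM12]{KM12} A.~Klenke and L.~Mytnik. Infinite rate mutually
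catalytic branching in infinitely many colonies: construction,
characterization and convergence. \emph{Probab. Theory Related Fields} 154
(2012), 533--584.

\bibitem[Kur91]{K91} T.~G. Kurtz. Random time changes and convergence in
distribution under the Meyer--Zheng conditions. \emph{Ann. Probab.} 19
(1991), 1010--1034.

\bibitem[MZ84]{MZ84} P.-A. Meyer and W.~A. Zheng. Tightness criteria for laws
of semimartingales. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 20
(1984), 353--372.

\bibitem[Tri95]{T95} R.~Tribe. Large time behavior of interface solutions to
the heat equation with Fisher--Wright white noise. \emph{Probab. Theory
Related Fields} 102 (1995), 289--311.

\end{thebibliography}

\end{document}
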